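# Classification of steady gradient Ricci solitons with ADE cylindrical ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady gradient Ricci solitons whose end is exponentially asymptotic to a quotient of the Bryant soliton, with no assumption on curvature or symmetry. If the underlying orbifold has a spin structure with a parallel spinor at infinity, we prove that the soliton is that quotient. In dimension four we also treat definite manifolds that are not spin. In particular, no resolution of a Kleinian singularity carries such a soliton, and a smooth soliton with link $\mathbb{RP}^3$ is indefinite and not spin.

## 1. Introduction

Let $(M^n,g)$ be complete and connected, and let $f$ be a smooth function on $M$. The triple $(M,g,f)$ is a steady gradient Ricci soliton when
$$\operatorname{Ric}=\nabla^2f .$$
We allow $M$ to be an orbifold with finitely many singular points, and we assume $n\ge4$.

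Steady solitons model Type II singularities of the Ricci flow. In dimension three, Brendle [Br] showed that the Bryant soliton is the only nonflat noncollapsed one. In dimension four, Fang [F1, F2] and Deng [De] classified the noncollapsed solitons with positive curvature operator. These are the Bryant soliton and Lai's solitons [La]. Deng also treated nonnegative sectional curvature.

However, four-dimensional singularity models need not have a curvature sign. By [BCDMZ], a steady singularity model that is not Ricci-flat has a quotient of $S^3\times\mathbb R$ or of $S^2\times\mathbb R^2$ as its tangent flow at infinity. Chan and Lai [CL] proved that a smooth steady soliton asymptotic to $S^{n-1}\times\mathbb R$ is the Bryant soliton $B$.

For $(S^{n-1}/\Gamma)\times\mathbb R$ the situation is different. The quotient $B/\Gamma$ is always an orbifold example, and there can be smooth ones as well. Appleton [A1] constructed $U(2)$-invariant examples on the line bundles $\mathcal O(-k)\to\mathbb{CP}^1$ for $k\ge3$. For $k=2$, his study of $U(2)$-invariant flows produced the orbifold $B/\mathbb Z_2$ as a blow-up limit [A2]. It is natural to ask when $B/\Gamma$ is the only soliton with its asymptotics.

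Normalize the Bryant soliton by $R+|\nabla f_B|^2=1$ and $\min f_B=0$. In the coordinate $s=f_B$, its scalar curvature is a function $\rho(s)$ and
$$g_B=\frac{ds^2}{1-\rho(s)}+a(s)^2g_{S^{n-1}}. \tag{1.1}$$
Let $(\Sigma^{n-1},g_\Sigma)$ be closed and connected, with $\operatorname{Ric}_\Sigma=(n-2)g_\Sigma$. Replacing $g_{S^{n-1}}$ by $g_\Sigma$ in (1.1) gives a steady soliton metric $g_{B,\Sigma}$ on $(0,\infty)\times\Sigma$, with potential $s$.

We say that $(M,g,f)$ **has link $\Sigma$** if the complement of a compact set is identified with $(s_0,\infty)\times\Sigma$ so that, for some $\beta>0$,
$$|\nabla^j(g-g_{B,\Sigma})|+|\nabla^j(f-s)|\le C_je^{-\beta s}\qquad(j\ge0). \tag{1.2}$$
This fixes the scale of $g$ and the additive constant in $f$.

For space forms, estimates of this kind come from the exponential asymptotics of Bamler and Lai [BL, Theorem 7.1]. Chan and Lai [CL, Lemma 3.1] use that theorem to deduce (1.2) from convergence to $S^{n-1}\times\mathbb R$. We take (1.2) as our hypothesis.

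Write $C(\Sigma)$ for the cone $d\varrho^2+\varrho^2g_\Sigma$. A spin structure on $M$ induces one on $C(\Sigma)$.

**Theorem 1.1.** *Let $(M^n,g,f)$ be a steady gradient Ricci soliton with link $\Sigma$. Suppose that $M$ has a spin structure for which $C(\Sigma)$ carries a nonzero parallel spinor. Then $\Sigma$ is a space form $S^{n-1}/\Gamma$, and $(M,g)$ is isometric to $B/\Gamma$. In particular, if $M$ is a manifold, then it is the Bryant soliton.*

For example, there is no soliton with link $\Sigma$ on an asymptotically conical Calabi–Yau manifold whose cone $C(\Sigma)$ is not Euclidean space. This covers crepant resolutions of isolated quotient singularities, and canonical bundles of Kähler–Einstein Fano manifolds. Here the end is identified with the cone in the given way.

In dimension four, the spin assumption can be replaced by a condition on the intersection form. For a finite group $\Gamma\subset SU(2)$, let $X_\Gamma$ be the minimal resolution of $\mathbb C^2/\Gamma$. Let $\mathfrak t$ be the spin structure that it induces on the end.

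**Theorem 1.2.** *Let $(M^4,g,f)$ be a steady gradient Ricci soliton on a smooth oriented manifold. Suppose it has link $S^3/\Gamma$, where $1\ne\Gamma\subset SU(2)$, and that the end is oriented as $\mathbb C^2/\Gamma$.*

1. *If $b^+(M)=0$, then every spin$^c$ structure $\mathfrak s$ on $M$ extending $\mathfrak t$ satisfies*
$$c_1(\mathfrak s)^2+b_2(M)\le b_2(X_\Gamma)-8 .$$
2. *If $\Gamma=\mathbb Z_2$, then $M$ is not spin, and both $b^+(M)$ and $b^-(M)$ are positive.*

**Corollary 1.3.** *No resolution of $\mathbb C^2/\Gamma$ with $1\ne\Gamma\subset SU(2)$, minimal or not, carries a steady gradient Ricci soliton with link $S^3/\Gamma$ in its standard end coordinates. The manifold $\mathcal O(-2)$ carries none with link $\mathbb{RP}^3$ in any end coordinates.*

The case of $\mathcal O(-1)$ is covered by [CL]. Hence the threshold $k\ge3$ in Appleton's construction does not come from his symmetry assumption.

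His examples also explain our hypotheses. After reversing the orientation of $\mathcal O(-k)$, its group lies in $SU(2)$, but the manifold is then positive definite. The bundle $\mathcal O(-4)$ is spin, but its spin structure has no parallel spinor at infinity.

We call a soliton a singularity model of a Ricci flow on a closed manifold $X$ if it is a limit of rescalings of the flow, with smooth convergence on its regular part.

**Corollary 1.4.** *Let $(M^4,g,f)$ be a steady singularity model with link $S^3/\Gamma$ of a Ricci flow on a closed oriented four-manifold $X$.*

1. *Suppose $X$ is spin and $\Gamma\subset SU(2)$ is $\mathbb Z_2$, cyclic of odd order, binary tetrahedral or binary icosahedral. Then $M$ is isometric to $B/\Gamma$.*
2. *If $X$ has definite intersection form and $\Gamma=\mathbb Z_2$, then $M$ has an orbifold point.*

**Remark 1.5.** These results fall short of a classification of four-dimensional steady solitons without a curvature sign, and they are narrower in scope than the classification in [De]. We do not treat the tangent flow $S^2\times\mathbb R^2$, general indefinite manifolds, or the uniqueness of Appleton's solitons. We also leave open the question in [De] of whether the tip Ricci ratio determines Lai's solitons.

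The proof starts from the scalar curvature comparison and the conformal change of Chan and Lai. They show that a soliton other than $B/\Gamma$ is conformal to a metric with positive scalar curvature and zero mass; their argument is written for $\Sigma=S^{n-1}$ and extends directly to our setting. For a general link this is not a contradiction, because the positive mass theorem fails for ALE spaces [Le].

In the spin case we use Witten's argument [W], as adapted to ALE spaces by Nakajima [N] and Dahl [Da]. In the definite case we twist by a line bundle with anti-self-dual curvature. Two difficulties then appear: the Dirac operator may have a cokernel, and the connection adds a boundary term of the same order as the mass. An index computation removes the first. For the second, we use that $\Gamma\subset SU(2)$ fixes two independent spinors, and their boundary terms cancel.

The paper is organized as follows. Section 2 contains the comparison with the Bryant profile. In Section 3 we pass to the conformal metric and prove a vanishing lemma. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. The corollaries are proved in Section 6.

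## 2. Comparison with the Bryant profile

We use the following facts about the Bryant soliton; see [CL, Section 2]. The function $\rho$ is smooth and strictly decreasing on $[0,\infty)$, with $\rho(0)=1$ and $\rho'(0)=-2/n$. As $s\to\infty$,
$$\rho\sim\frac{n-1}{2s},\qquad -\rho'\sim\frac{n-1}{2s^2},\qquad a^2\sim2(n-2)s, \tag{2.1}$$
and every derivative of $\rho$ and $a$ grows at most polynomially.

The radial and spherical Ricci eigenvalues are
$$\mu=-\rho'/2,\qquad \lambda=\frac{\rho-\mu}{n-1}.$$
They satisfy
$$(1-\rho)\frac{a'}{a}=\lambda,\qquad (1-\rho)\rho''+\rho'=-2\big(\mu^2+(n-1)\lambda^2\big). \tag{2.2}$$
Since $\mu(0)=\lambda(0)=1/n$, the function $k=(\mu-\lambda)/(1-\rho)$ is smooth on $[0,\infty)$.

Now let $(M,g,f)$ have link $\Sigma$, and put $L=\Delta+\nabla_{\nabla f}$. By (1.2), $f$ is proper and bounded below, and the constant $R+|\nabla f|^2$ equals one. Thus
$$\Delta f=R,\qquad Lf=1,\qquad \nabla R=-2\operatorname{Ric}(\nabla f),\qquad LR=-2|\operatorname{Ric}|^2. \tag{2.3}$$
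By (1.2) and (2.1), $R>0$ near infinity. The minimum principle then gives $R>0$ on $M$. At a singular point, maximum principles are applied in an orbifold chart.

The next identity is [CL, Lemma 4.1]. We include the computation.

**Lemma 2.1.** *Suppose $f+c\ge0$, and evaluate $\rho,\mu,\lambda,k$ at $f+c$. Put*
$$Z_c=R-\rho,\qquad S=\lambda g+k\,df\otimes df .$$
*Then*
$$LZ_c-2k\langle\nabla f,\nabla Z_c\rangle=(\rho''-4\lambda+2k^2Z_c)Z_c-2|\operatorname{Ric}-S|^2. \tag{2.4}$$

*Proof.* Write $Z=Z_c$, so that $|\nabla f|^2=1-\rho-Z$. By (2.2) and (2.3),
$$LZ=\rho''Z-2\big(|\operatorname{Ric}|^2-\mu^2-(n-1)\lambda^2\big).$$
We also have
$$\operatorname{Ric}(\nabla f,\nabla f)=\mu|\nabla f|^2-\tfrac12\langle\nabla f,\nabla Z\rangle,$$
$$k|\nabla f|^2=\mu-\lambda-kZ,\qquad R=\mu+(n-1)\lambda+Z .$$
Expanding the square with these three identities gives
$$|\operatorname{Ric}-S|^2=|\operatorname{Ric}|^2-\mu^2-(n-1)\lambda^2-2\lambda Z+k^2Z^2+k\langle\nabla f,\nabla Z\rangle .$$
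Substituting this in the formula for $LZ$ proves (2.4). ∎

**Proposition 2.2.** *We have $f\ge0$, and one of the following holds.*

1. *$\Sigma=S^{n-1}/\Gamma$ and $(M,g)$ is isometric to $B/\Gamma$.*
2. *$R>\rho(f)$ everywhere on $M$.*

*Proof.* By (2.4) and the strong minimum principle, if $Z_c\ge0$ and $Z_c$ has a zero, then $Z_c\equiv0$.

Let $c_0=\max\{0,-\min f\}$, and fix $c_1\ge c_0$ with $c_1>0$. By (1.2) and (2.1),
$$Z_{c_1}\sim\frac{(n-1)c_1}{2f^2}\quad\text{at infinity}.$$
So $Z_{c_1}>0$ outside a compact set $K$. Since $Z_c$ increases with $c$, the same holds for every $c\ge c_1$. Since $R>0$, we have $Z_c>0$ on $K$ when $c$ is large.

Suppose $Z_{c_1}$ is not positive on $K$. Then for some $c\ge c_1$ the function $Z_c$ is nonnegative and has a zero. Hence $Z_c\equiv0$, which is impossible outside $K$. So $Z_{c_1}>0$ on $M$.

If $c_0>0$, we may take $c_1=c_0$. At a minimum point of $f$ we then have $R=1=\rho(0)$, so $Z_{c_0}=0$ there. This is a contradiction, and therefore $f\ge0$. Letting $c_1\to0$ gives $Z_0\ge0$. Thus either (2) holds or $Z_0\equiv0$.

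Assume $Z_0\equiv0$. By (2.4),
$$\nabla^2f=\lambda(f)g+k(f)\,df\otimes df,\qquad |\nabla f|^2=1-\rho(f).$$
The critical points of $f$ are its zeros, and $\nabla^2f=g/n$ at each of them. Every downward gradient line converges to one of these points, and their basins are open. As $M$ is connected, there is exactly one critical point $o$. Let $\Gamma$ be its local group.

The flow of $\nabla f/|\nabla f|^2$ identifies the positive level sets of $f$. In these coordinates,
$$g=\frac{ds^2}{1-\rho}+g_s,\qquad \partial_sg_s=\frac{2\lambda}{1-\rho}\,g_s .$$
By (2.2), $g_s=a(s)^2g_0$ for a fixed metric $g_0$. Letting $s\to0$ shows that $g_0$ is the unit round metric on $S^{n-1}/\Gamma$. Letting $s\to\infty$ and using (1.2) shows that $g_0$ is isometric to $g_\Sigma$. This is (1). ∎

## 3. The conformal metric and a vanishing lemma

### 3.1. The conformal metric

Put $c_n=4(n-1)/(n-2)$. By [CL, Lemmas 5.1 and 5.2], there is a smooth function $u:[0,\infty)\to[1,\infty)$ with the following properties. The function $\varrho=a\,u^{2/(n-2)}$ satisfies
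$$u(s)^{\frac4{n-2}}g_B=d\varrho^2+\varrho^2g_{S^{n-1}},\qquad (\log\varrho)'=\frac1{a\sqrt{1-\rho}}, \tag{3.1}$$
and
$$Q:=c_nu''-c_nu'+u>0,\qquad \rho\,Q=c_nu''. \tag{3.2}$$

Since $f\ge0$, we can define
$$\tilde g=u(f)^{\frac4{n-2}}g .$$
We write $\tilde R$ for its scalar curvature. We extend $\varrho$ from the end to a positive smooth function on $M$.

**Lemma 3.1.** *The metric $\tilde g$ is complete. On the end, $\tilde g-g_{C(\Sigma)}$ and all its derivatives are $O(\varrho^{-N})$ for every $N$. In case (2) of Proposition 2.2, we have $\tilde R>0$.*

*Proof.* Completeness follows from $u\ge1$.

By (3.1), $u(s)^{4/(n-2)}g_{B,\Sigma}=g_{C(\Sigma)}$. By (2.1) and (3.1), $\log\varrho=O(\sqrt s)$, and all derivatives of $\log u$ grow at most polynomially in $s$. Hence $e^{-\beta s}$ times any polynomial in $s$ is $O(\varrho^{-N})$ for every $N$. The decay now follows from (1.2).

Finally, $\Delta u(f)=(1-R)u''+Ru'$. The formula for scalar curvature under a conformal change, together with (3.2), gives
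$$u^{\frac{n+2}{n-2}}\tilde R=-c_n\Delta u(f)+Ru=RQ-c_nu''=\big(R-\rho(f)\big)Q .$$
This is positive in case (2). ∎

### 3.2. The vanishing lemma

From now on, norms, connections and Dirac operators refer to $\tilde g$ unless stated otherwise. Let $D:\Gamma(E)\to\Gamma(E')$ be one of the following operators:

- the Dirac operator of a spin structure, where $E=E'$ is the spinor bundle;
- for $n=4$, the operator $D_A^+:\Gamma(\mathcal S^+)\to\Gamma(\mathcal S^-)$ of a spin$^c$ structure, where the connection $A$ on the determinant line satisfies $F_A^+=0$.

In both cases
$$D^*D=\nabla^*\nabla+\tfrac14\tilde R. \tag{3.3}$$
For a section $\psi$ with $\nabla\psi\in L^2$ and $\tilde R|\psi|^2\in L^1$, put
$$q(\psi)=\int_M\Big(|\nabla\psi|^2+\tfrac14\tilde R|\psi|^2-|D\psi|^2\Big).$$
If $\psi$ is smooth, integration by parts and (3.3) give
$$q(\psi)=\lim_{r\to\infty}\int_{\{\varrho=r\}}\operatorname{Re}\langle\nabla_\nu\psi+\nu\cdot D\psi,\psi\rangle, \tag{3.4}$$
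where $\nu$ is the outward unit normal.

**Lemma 3.2.** *If $\tilde R\ge0$, then $D$ has no kernel in $L^2$.*

*Proof.* Let $\chi\in L^2$ satisfy $D\chi=0$. Take cutoff functions $\eta_j\to1$ with $\sup|\nabla\eta_j|\to0$. By (3.3),
$$\int|\nabla(\eta_j\chi)|^2\le\int|D(\eta_j\chi)|^2=\int|\nabla\eta_j|^2|\chi|^2\to0 .$$
So $\chi$ is parallel. Since $M$ has infinite volume, $\chi=0$. ∎

**Lemma 3.3.** *Suppose that $\tilde R\ge0$ and that $D^*$ has no kernel in $L^2$. Let $\psi_1,\dots,\psi_m$ be smooth sections of $E$, with $m\ge1$, such that $|\psi_i|\to1$ at infinity, $\nabla\psi_i\in L^2$, and $\sum_iq(\psi_i)=0$. Then $\tilde R\equiv0$.*

*Proof.* By Lemma 3.1, $\tilde R$ is integrable, so each $q(\psi_i)$ is defined.

Let $\mathcal H$ be the completion of the compactly supported sections in the norm
$$\|D\phi\|_{L^2}^2=\int\Big(|\nabla\phi|^2+\tfrac14\tilde R|\phi|^2\Big).$$
The end is asymptotically conical and $n\ge3$. Hence the Hardy and Kato inequalities give
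$$\int\varrho^{-2}|\phi|^2\le C\|D\phi\|_{L^2}^2 .$$
In particular, the elements of $\mathcal H$ are sections with $\phi/\varrho\in L^2$.

Choose $\phi_i\in\mathcal H$ minimizing $\|D(\psi_i+\phi_i)\|_{L^2}$, and put $\Psi_i=\psi_i+\phi_i$. Then $D\Psi_i\in L^2$ and $D^*D\Psi_i=0$. By assumption, $D\Psi_i=0$.

By (3.4), adding a compactly supported section does not change $q$. By continuity, $q(\Psi_i)=q(\psi_i)$. Therefore
$$\sum_i\int_M\Big(|\nabla\Psi_i|^2+\tfrac14\tilde R|\Psi_i|^2\Big)=0 .$$
So each $\Psi_i$ is parallel. It is nonzero, because $\psi_i/\varrho\notin L^2$ while $\phi_i/\varrho\in L^2$. Hence $\tilde R\equiv0$. ∎

## 4. The spin case

*Proof of Theorem 1.1.* By Proposition 2.2, it suffices to exclude case (2). Assume that it holds. Then $\tilde R>0$ by Lemma 3.1.

Let $D$ be the spin Dirac operator. Since $D^*=D$, Lemma 3.2 shows that $D^*$ has no kernel in $L^2$.

On the end, identify the spinor bundles of $\tilde g$ and $g_{C(\Sigma)}$ using the symmetric positive square root of $g_{C(\Sigma)}^{-1}\tilde g$. By Lemma 3.1, the two spin connections differ by $O(\varrho^{-N})$ for every $N$. Take a parallel unit spinor on $C(\Sigma)$ and cut it off away from infinity. We obtain a smooth spinor $\psi$ on $M$ with
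$$|\psi|=1,\qquad |\nabla\psi|=O(\varrho^{-N})\quad\text{near infinity}.$$
By (3.4), $q(\psi)=0$. Lemma 3.3 gives $\tilde R\equiv0$, a contradiction.

So $M$ is isometric to $B/\Gamma$. This quotient is a manifold only when $\Gamma$ is trivial. ∎

## 5. Definite four-manifolds

In this section $M$ is as in Theorem 1.2. Since $M$ is smooth and $\Gamma\ne1$, case (2) of Proposition 2.2 holds. Thus $\tilde R>0$.

### 5.1. The compactified Dirac operator

Let $x$ be the Euclidean coordinates on the end, so that $|x|=\varrho$, and put $z=x/|x|^2$. Choose a positive function $\Omega$ on $M$ equal to $\varrho^2$ near infinity.

By Lemma 3.1, the metric $\hat g=\Omega^{-2}\tilde g$ agrees with $|dz|^2$ to infinite order at $z=0$. Hence it extends to a smooth metric on the compact orbifold $\hat M=M\cup\{\infty\}$. We orient $\hat M$ by $M$.

Let $\mathfrak s$ be a spin$^c$ structure on $M$ whose restriction to the end comes from a spin structure $\mathfrak u$. Then $\mathfrak s$ extends to $\hat M$. Let $\hat D^\pm$ be the associated Dirac operators, for any smooth connection on the determinant line.

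**Lemma 5.1.** *Multiplication by $\Omega^{3/2}$ identifies the $L^2$ kernel of $D^\pm$ on $(M,\tilde g)$ with the kernel of $\hat D^\pm$.*

*Proof.* Put $\hat\chi=\Omega^{3/2}\chi$. By conformal covariance, $\chi$ is harmonic if and only if $\hat\chi$ is harmonic on $\hat M\setminus\{\infty\}$. Moreover
$$\int|\chi|^2\,dv_{\tilde g}=\int\Omega\,|\hat\chi|^2\,dv_{\hat g},$$
and $\Omega=|z|^{-2}$ near $z=0$. This integral is finite if $\hat\chi$ is smooth.

Conversely, suppose that it is finite. By the Cauchy–Schwarz inequality,
$$\varepsilon^{-1}\int_{\{\varepsilon<|z|<2\varepsilon\}}|\hat\chi|\,dv_{\hat g}=O(\varepsilon^2).$$
Cutting off at $|z|\sim\varepsilon$ shows that $\hat\chi$ is weakly harmonic across $z=0$. It is therefore smooth. ∎

Kawasaki's index theorem [Ka], applied to the Dirac and signature operators, gives
$$\operatorname{ind}\hat D^+=\tfrac18\big(c_1(\mathfrak s)^2-\sigma(M)\big)+\kappa(\mathfrak u). \tag{5.1}$$
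Here $\sigma$ is the signature. The number $\kappa(\mathfrak u)$ is the contribution of the point at infinity, and it depends only on $\Gamma$ and $\mathfrak u$.

We evaluate $\kappa(\mathfrak t)$ on $X_\Gamma$. This manifold is spin and negative definite. It carries a hyperkähler ALE metric whose conformal class extends to the orbifold compactification [K1, K2]. That metric is scalar-flat, so the proof of Lemma 3.2 shows that it has no $L^2$ harmonic spinors of either chirality. As in Lemma 5.1, the index on the compactification vanishes. Hence
$$\kappa(\mathfrak t)=-\tfrac18b_2(X_\Gamma). \tag{5.2}$$

### 5.2. Proof of Theorem 1.2(1)

Assume that $b^+(M)=0$ and that $\mathfrak s$ extends $\mathfrak t$. By (5.1) and (5.2),
$$\operatorname{ind}\hat D^+=\tfrac18\big(c_1(\mathfrak s)^2+b_2(M)-b_2(X_\Gamma)\big).$$
The index is an integer, so it suffices to show that it is negative. We suppose that it is nonnegative and derive a contradiction.

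*Step 1. The connection.* Since $b^+(\hat M)=0$, the harmonic form representing $c_1(\mathfrak s)$ on $\hat M$ is anti-self-dual. Choose a smooth connection $A$ on the determinant line whose curvature is harmonic. Then $F_A^+=0$. This condition is conformally invariant, so (3.3) holds for $D=D_A^+$ on $(M,\tilde g)$.

Near $z=0$ the structure $\mathfrak s$ is spin, so the determinant line has a $\Gamma$-invariant trivialization. In the radial gauge, the connection form satisfies $|A|_{\hat g}=O(|z|)$. Hence
$$|A|_{\tilde g}=O(\varrho^{-3}). \tag{5.3}$$

*Step 2. The cokernel.* By Lemmas 3.2 and 5.1, $\ker\hat D^+=0$. Since the index is nonnegative, $\ker\hat D^-=0$ as well. By Lemma 5.1 again, $D^*=D_A^-$ has no kernel in $L^2$.

*Step 3. The boundary term.* For the spin structure $\mathfrak t$, the group $\Gamma\subset SU(2)$ acts trivially on the positive spinors of $\mathbb C^2$. So $\mathcal S^+$ has a constant orthonormal frame $\psi_1,\psi_2$ on the end. Extend both sections smoothly over $M$. By Lemma 3.1,
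$$\nabla\psi_i=\tfrac12A\otimes\psi_i+O(\varrho^{-N}).$$
By (5.3), $\nabla\psi_i\in L^2$.

Let $e_1,e_2,e_3$ be an orthonormal frame tangent to $\{\varrho=r\}$. Since $\nu\cdot\nu=-1$,
$$\nabla_\nu\psi_i+\nu\cdot D\psi_i=\sum_{j=1}^3\nu\cdot e_j\cdot\nabla_{e_j}\psi_i=\tfrac12\sum_{j=1}^3A(e_j)\,\nu\cdot e_j\cdot\psi_i+O(\varrho^{-N}).$$
The leading term has size $\varrho^{-3}$, so an individual $q(\psi_i)$ need not vanish. However, $\nu\cdot e_j$ acts on $\mathcal S^+$ as an element of $\mathfrak{su}(2)$, and it is therefore traceless. Summing over the frame gives
$$\sum_{i=1}^2\langle\nabla_\nu\psi_i+\nu\cdot D\psi_i,\psi_i\rangle=\tfrac12\sum_{j=1}^3A(e_j)\operatorname{tr}_{\mathcal S^+}(\nu\cdot e_j)+O(\varrho^{-N})=O(\varrho^{-N}).$$
By (3.4), $q(\psi_1)+q(\psi_2)=0$.

Steps 2 and 3 verify the hypotheses of Lemma 3.3. Hence $\tilde R\equiv0$, which contradicts $\tilde R>0$. ∎

### 5.3. Proof of Theorem 1.2(2)

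Let $\Gamma=\mathbb Z_2$. The two lifts of $-I\in SO(4)$ to $\operatorname{Spin}(4)=SU(2)\times SU(2)$ are $(1,-1)$ and $(-1,1)$. Each acts trivially on one of the half-spin representations. Thus both spin structures on the cone over $\mathbb{RP}^3$ have parallel spinors. By Theorem 1.1, $M$ is not spin.

A reflection of $\mathbb R^4$ descends to an orientation-reversing isometry of $\mathbb R^4/\mathbb Z_2$. So the hypotheses also hold for $M$ with the opposite orientation, and it suffices to prove $b^+(M)>0$.

The reflection exchanges $\mathfrak t$ with the other spin structure $\mathfrak t'$. We have $b_2(X_{\mathbb Z_2})=1$. Applying (5.1) to $X_{\mathbb Z_2}$ with both orientations gives
$$\kappa(\mathfrak t)=-\tfrac18,\qquad \kappa(\mathfrak t')=\tfrac18 .$$
The two spin$^c$ structures on $\mathbb{RP}^3$ are the ones induced by $\mathfrak t$ and $\mathfrak t'$.

Suppose $b^+(M)=0$. Truncate the end of $M$ and attach the disc bundle over $S^2$ with Euler number $-2$. This can be done compatibly with the orientations, since $\mathbb{RP}^3$ has an orientation-reversing isometry. We obtain a closed negative definite four-manifold $Y$ with $b_2(Y)=b_2(M)+1$.

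By Donaldson's theorem [Do], the intersection form of $Y$ has a basis $e_1,\dots,e_{b_2(Y)}$ with $e_i\cdot e_j=-\delta_{ij}$. The zero section of the disc bundle has square $-2$. After reordering and changing signs, its class is $e_1+e_2$.

The vector $\sum_ie_i$ is characteristic. Modulo torsion, it is therefore the first Chern class of a spin$^c$ structure on $Y$. Let $\mathfrak s$ be the restriction of this structure to $M$. Over $\mathbb Q$, the part of $\sum_i e_i$ carried by the disc bundle is $e_1+e_2$. Hence
$$c_1(\mathfrak s)^2=-b_2(Y)+2,\qquad\text{so}\qquad c_1(\mathfrak s)^2+b_2(M)=1 .$$

If $\mathfrak s$ extended $\mathfrak t'$, then (5.1) would give the index $\tfrac18+\tfrac18$, which is not an integer. So $\mathfrak s$ extends $\mathfrak t$. Part (1) now gives $1\le1-8$, a contradiction. ∎

## 6. Resolutions and singularity models

*Proof of Corollary 1.3.* A resolution $M$ of $\mathbb C^2/\Gamma$ is obtained from $X_\Gamma$ by $m\ge0$ blow-ups. It is negative definite, and $b_2(M)=b_2(X_\Gamma)+m$. Its canonical spin$^c$ structure extends $\mathfrak t$ and has $c_1^2=-m$. Hence
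$$c_1^2+b_2(M)=b_2(X_\Gamma).$$
This violates Theorem 1.2(1), so $M$ carries no such soliton.

The manifold $\mathcal O(-2)$ is spin, so the last statement follows from Theorem 1.2(2). ∎

*Proof of Corollary 1.4.* The regular part of $M$ is the interior of a compact manifold with boundary. By smooth convergence, this compact manifold embeds in $X$.

(1) If $X$ is spin, then so is the regular part of $M$. At a singular point with local group $G$, the induced spin structure on $S^3/G$ is a lift of $G$ to $\operatorname{Spin}(4)$. Thus $M$ is a spin orbifold.

For $\Gamma=\mathbb Z_2$, both spin structures at infinity have parallel spinors, as shown in Section 5.3. For the other groups in the statement, $\operatorname{Hom}(\Gamma,\mathbb Z_2)=0$. The spin structure at infinity is then unique, so it equals $\mathfrak t$ and has parallel spinors. In each case Theorem 1.1 applies.

(2) Suppose $M$ is smooth. Its end is a rational homology sphere times an interval, so its rational intersection form is nondegenerate. This form embeds in the intersection form of $X$. Hence $M$ is definite, which contradicts Theorem 1.2(2). ∎
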